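\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}[1]{\mathbb{R}\mathrm{P}^{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\St}{\operatorname{st}}

\begin{document}
\title{\textbf{Complete graphs in normal quadrangulations of
projective spaces: a direct construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  By a theorem of Youngs, a quadrangulation of the projective plane
  has chromatic number $2$ or $4$. Kaiser, Lo, Nakamoto, Nozaki and
  Ozeki showed that in dimension three there is no upper bound at all:
  the $1$-skeleton of a cubical complex homeomorphic to $\RP 3$ can
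  contain any complete graph. Their proof relies on Erickson's theorem
  on the existence of hexahedral meshes. We give a short
  self-contained proof in which every cube is written down explicitly.
  It works without change in $\RP d$ for all $d\geq 3$, and so it also
  settles the problem they posed for $d\geq 4$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{$k$-colouring} of a graph $G$ assigns one of $k$ colours to
each vertex so that adjacent vertices get different colours. The least
$k$ for which one exists is the \emph{chromatic number} of $G$. A
\emph{quadrangulation} of a closed surface is a simple graph embedded
in it with all faces quadrilaterals. On the sphere such a graph is
bipartite, and on any orientable surface three colours suffice once all
non-contractible cycles are long enough~\cite{Hut}. The projective
plane behaves differently~\cite{You}.

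\begin{theorem}[Youngs, 1996]\label{t:youngs}
  A quadrangulation of $\RP 2$ has chromatic number $2$ or $4$.
\end{theorem}

Two analogues of quadrangulations have been studied in higher
dimensions. That of Kaiser and Stehl\'{\i}k~\cite{KS} is based on
simplicial complexes, and its non-bipartite instances in $\RP d$ need
at least $d+2$ colours. We are concerned with the other one, due to
Hachimori, Nakamoto and Ozeki~\cite{HNO}. A \emph{cubical complex} is a
finite regular cell complex in which each closed cell, together with
its faces, is isomorphic to a cube. If it is homeomorphic to a manifold
$X$, its $1$-skeleton is a \emph{normal quadrangulation} of $X$. We
call the complex \emph{face-to-face} if any two of its cubes are
disjoint or meet in a common face.

It is shown in~\cite{HNO} that the conclusion of
Theorem~\ref{t:youngs} holds for the normal quadrangulations of $\RP d$
that come from zonotopal tilings, and the question is raised whether it
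holds for all of them. The main theorem of~\cite{KLNNO} says that it
does not.

\begin{theorem}[Kaiser, Lo, Nakamoto, Nozaki and Ozeki, 2025]
\label{t:three}
  For every $n\geq 1$, some normal quadrangulation of $\RP 3$ has
  $K_n$ as a subgraph.
\end{theorem}

Their proof places the edges of $K_n$ on a family of quadrangulated
annuli, which cut the space into solid tori and a ball. The cubes that
fill these pieces are supplied by a theorem of Erickson~\cite{Eri}: a
quadrilateral mesh of a connected closed surface in $\mathbb R^3$
extends to a hexahedral mesh of the interior if and only if it has an
even number of faces and no odd cycle bounds a surface in the interior.
This step is specific to dimension three, and
\cite[Problem~1.6]{KLNNO} asks whether the chromatic number is also
unbounded for each $d\geq 4$.

We give a proof that needs no filling theorem and does not depend on
the dimension. It yields the following statement, which contains
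Theorem~\ref{t:three} and answers that question in the affirmative.

\begin{theorem}\label{t:main}
  For all $d\geq 3$ and $n\geq 1$, there is a face-to-face cubical
  complex homeomorphic to $\RP d$ whose $1$-skeleton has $K_n$ as a
  subgraph.
\end{theorem}

The idea is as follows. The space $\RP d$ is the union of a ball and a
layer of intervals, each interval joining two antipodal points on the
boundary of the ball. If we cut the ball into cubes symmetrically on
its boundary, then the layer is cut into cubes too, and its edges
across the layer form a matching. We turn part of this matching into
$K_n$ by pulling the ends of its edges to $n$ vertices inside the ball.
The pulling is done while the ball is still triangulated, where it is
merely a simplicial map.

Both of our tools are well known. One is the standard subdivision of a
simplex into cubes. The other is the insertion of a layer of cubes
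along a hypersurface, which appears as the fissuring of Babson, Billera
and Chan~\cite{BBC} and the buffer layer of Eppstein~\cite{Epp}. The
two are combined by Babson and Chan~\cite{BC}; see
also~\cite[Section~2.5]{SZ}. Avvakumov and Hubard~\cite{AH} attach such
a layer by a non-injective map in order to fill a handlebody. As
in~\cite{KLNNO}, the edges of $K_n$ arise from the antipodal
identification. What we add is the pinching of the layer at the
vertices of $K_n$.

The second result of~\cite{KLNNO} is the part of
Theorem~\ref{t:youngs} that does survive.

\begin{theorem}[Kaiser, Lo, Nakamoto, Nozaki and Ozeki, 2025]
\label{t:3col}
  For $d\geq 2$, a $3$-colourable normal quadrangulation of $\RP d$ is
  bipartite.
\end{theorem}

Enami and Matsushita~\cite{EM} have already given a short proof of it.

Section~\ref{sec:complete} contains the proof of Theorem~\ref{t:main}.
For completeness, Section~\ref{sec:3col} derives Theorem~\ref{t:3col}
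in a few lines; we claim no novelty for that section.

\section{Complete graphs from a pinched layer}
\label{sec:complete}

We identify a complex with its underlying space, and we refer to the
barycentric coordinates of a point in a simplicial complex as its
\emph{weights}.

Let us recall the \emph{cubical subdivision} $\KK^\square$ of a
simplicial complex $\KK$. For non-empty simplices
$\sigma\subseteq\tau$, let $[\sigma,\tau]$ be the set of points of
$\tau$ whose largest weight is attained at every vertex of $\sigma$.
Dividing all weights by the largest one identifies $[\sigma,\tau]$ with
a cube, with one coordinate for each vertex of $\tau$ not in $\sigma$.
The intersection $[\sigma,\tau]\cap[\sigma',\tau']$ is either empty or
the common face $[\sigma\cup\sigma',\tau\cap\tau']$, so these cubes
form a face-to-face complex $\KK^\square$. A simplicial map that is
injective on each simplex sends cubes isomorphically to cubes.

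Fix $d\geq 3$ and, without loss of generality, $n\geq 2$. Consider the
box
\[
  B=[-3n-2,\,3n+2]^2\times[-1,1]^{d-2}
\]
and the points
\[
  v_i=(3i,3i,0,\dots,0),\qquad
  p_{ij}=(3i,-3j,1,0,\dots,0),\qquad
  p_{ji}=-p_{ij},
\]
where $1\leq i\leq n$ and $i<j\leq n$. The points $v_i$ are interior to
$B$. The points $p_{ij}$ with $i\neq j$ lie on $\partial B$, and we
call them \emph{marked}.

\begin{lemma}\label{l:box}
  The box $B$ has a triangulation $\KK$, with centrally symmetric
  boundary complex $\Sc$, in which all $v_i$ and $p_{ij}$ are vertices
  and the following hold.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item The closed stars $\St(p_{ij})$ of the marked vertices in $\Sc$
    are pairwise disjoint, and the closed star of $p_{ij}$ in $\KK$ is
    the cone $v_i*\St(p_{ij})$.
  \item No edge of $\KK$ joins two of the vertices $v_i$, or two
    antipodal vertices of $\Sc$.
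  \end{enumerate}
\end{lemma}

\begin{proof}
  Divide $B$ into unit lattice cubes and let $\TT$ be the barycentric
  subdivision. It is centrally symmetric, and its simplices have
  diameter at most $1$ in the maximum norm. The L-shaped sets
  \[
    B_i=\{x\in B: 3i-1\leq\max(x_1,x_2)\leq 3i+1\},
    \qquad i=1,\dots,n,
  \]
  are disjoint subcomplexes of $\TT$; see Figure~\ref{fig} (left). Each
  $B_i$ is the union of two boxes that have $v_i$ as an interior point,
  so it is the cone from $v_i$ over $\partial B_i$. Obtain $\KK$ from
  $\TT$ by retriangulating each $B_i$ as this cone. The triangulation
  of $\partial B$ does not change.

  The marked points are at distance at least $3$ from one another, so
  their stars in $\Sc$ are disjoint. At $p_{ij}$ we have
  $\max(x_1,x_2)=3i$, whether $i<j$ or $i>j$. Hence $B_i$ and $B$
  coincide within distance $1$ of $p_{ij}$, and (a) follows. Finally,
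  the edges at $v_i$ lie in $B_i$, and an edge with no end among the
  $v_i$ has length at most $1$, whereas antipodal points of
  $\partial B$ are at distance at least $2$. This gives (b).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.28,baseline=0pt,font=\scriptsize]
  \draw (-11,-11) rectangle (11,11);
  \foreach \i in {1,2,3}{
    \filldraw[fill=black!12] (3*\i-1,-11) -- (3*\i+1,-11)
      -- (3*\i+1,3*\i+1) -- (-11,3*\i+1) -- (-11,3*\i-1)
      -- (3*\i-1,3*\i-1) -- cycle;
    \fill (3*\i,3*\i) circle (0.25) node[below] {$v_{\i}$};
    \node at (3*\i,-1.5) {$B_{\i}$};
  }
  \foreach \i/\j in {1/2,1/3,2/3}{
    \fill (3*\i,-3*\j) circle (0.25) node[above] {$p_{\i\j}$};
    \filldraw[fill=white] (-3*\i,3*\j) circle (0.25)
      node[left] {$p_{\j\i}$};
  }
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.3,baseline=0pt,font=\scriptsize]
  \fill[black!12] (-2,0.5)--(-1,0.5)--(0,2)--(1,0.5)--(2,0.5)
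    --(2,-0.5)--(1,-0.5)--(0,-2)--(-1,-0.5)--(-2,-0.5)--cycle;
  \foreach \s in {1,-1}{
    \draw (-2,0.5*\s)--(-1,0.5*\s)--(0,2*\s)--(1,0.5*\s)--(2,0.5*\s);
    \draw[dotted] (-1,0.5*\s)--(1,0.5*\s);
    \node at (1.4,1.3*\s) {$\LL$};
  }
  \foreach \x/\h in {-1.5/0.5,-1/0.5,-0.5/1.25,0.5/1.25,1/0.5,1.5/0.5}
    {\draw (\x,-\h)--(\x,\h);}
  \draw[very thick] (0,-2)--(0,2);
  \fill (0,2) circle (0.05) node[above] {$v_i$};
  \fill (0,-2) circle (0.05) node[below] {$v_j$};
  \fill (0,0.5) circle (0.05) node[above right] {$\!p_{ij}$};
  \filldraw[fill=white] (0,-0.5) circle (0.05)
    node[below right] {$\!p_{ji}$};
\end{tikzpicture}
\caption{Left: The box $B$ for $n=3$, projected to the first two
  coordinates. Right: A schematic section of the layer and its fibres
  near the edge $v_iv_j$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  We regard $\RP d$ as the doubled box $2B$ with antipodal boundary
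  points identified. Let $\LL$ be the subcomplex of $\KK$ formed by the
  simplices with no marked vertex. By (a), there is a simplicial map
  \[
    f\colon\Sc\to\LL
  \]
  that sends each $p_{ij}$ to $v_i$ and fixes the other vertices, and
  it is injective on each simplex.

  \medskip\noindent\emph{The fibres.}
  For $x\in\Sc$, let the \emph{fibre} $I_x=I_{-x}$ be the polygonal
  path
  \[
    f(x)\;\longrightarrow\;x\;\longrightarrow\;2x=-2x
    \;\longrightarrow\;-x\;\longrightarrow\;f(-x)
  \]
  in $\RP d$; see Figure~\ref{fig} (right). Its ends lie in $\LL$ and
  its other points do not. Moreover, \emph{every point $y\notin\LL$
  lies on exactly one fibre.} This is clear if $y\notin B$. If
  $y\in B\setminus\LL$, then by (a) the point $y$ has positive weight
  at exactly one marked vertex $p_{ij}$, and it lies in
  $v_i*\St(p_{ij})$. It therefore lies on exactly one segment
  $[x,f(x)]$, where $x$ is found by moving the weight of $y$ at $v_i$
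  to $p_{ij}$.

  \medskip\noindent\emph{The cubes.}
  For each cube $c$ of $\Sc^\square$, put
  \[
    P(c)=P(-c)=\bigcup_{x\in c}I_x .
  \]
  Our complex consists of the cubes of $\LL^\square$ and the sets
  $P(c)$. To see that it is a cubical complex, observe that
  \begin{equation}\label{eq:far}
    \text{no simplex of $\KK$ meets both $c$ and $-c$, or both $f(c)$
    and $f(-c)$.}\tag{$*$}
  \end{equation}
  Indeed, let $c=[\sigma,\tau]$ and let $x$ be a vertex of $\sigma$.
  All points of $c$ have positive weight at $x$, and all points of
  $f(c)$ have positive weight at $f(x)$. So such a simplex would
  contain $x$ and $-x$, or $f(x)$ and $f(-x)$. Each of these pairs is
  either antipodal in $\Sc$ or of the form $v_i,v_j$ with $i\neq j$,
  contrary to (b).

  By \eqref{eq:far}, the fibres $I_x$ with $x\in c$ are pairwise
  disjoint arcs. Traversing them at constant speed thus gives a
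  homeomorphism $c\times[0,1]\to P(c)$. So $P(c)$ is a cube, and its
  faces are the faces of $f(c)$ and $f(-c)$ and the sets $P(c')$ for
  faces $c'$ of $c$. The relative interiors of the cubes of
  $\LL^\square$ partition $\LL$, and those of the cubes $P(c)$
  partition $\RP d\setminus\LL$. Hence we have a cubical complex with
  underlying space $\RP d$.

  For all $i<j$, the cube $P(p_{ij})$ is an edge with ends
  $f(p_{ij})=v_i$ and $f(p_{ji})=v_j$. \emph{Thus $v_1,\dots,v_n$ span
  $K_n$.} For $d=3$, this already proves Theorem~\ref{t:three}.

  \medskip\noindent\emph{The complex is face-to-face.}
  Two cubes of $\LL^\square$ that meet do so in a common face. A cube
  of $\LL^\square$ can meet $P(c)$ only in $f(c)\cup f(-c)$, and by
  \eqref{eq:far} it meets at most one of these two cubes. So again a
  non-empty intersection is a common face.

  It remains to consider $P(c)$ and $P(c')$. By \eqref{eq:far} we may
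  assume that $c'$ misses $-c$. The fibres that they share then form
  $P(c\cap c')$, which is a common face or empty. Any further common
  point is a common end of different fibres $I_x$ and $I_y$, with
  $x\in c$ and $y\in c'$. Since the stars in (a) are disjoint, $f$
  identifies no points other than marked vertices, so $x$ and $y$ are
  marked. Then $c\subseteq\St(x)$ and $c'\subseteq\St(y)$ are disjoint,
  and $x$ and $y$ are their only marked vertices. Consequently
  $P(c)\cap P(c')=I_x\cap I_y$, which is the common end of two edges of
  $K_n$.
\end{proof}

\begin{remark}
  For fixed $d$, the complex has $O(n^2)$ cubes, since $B$ consists of
  $O(n^2)$ unit cubes. This order is best possible, as $K_n$ has
  $\binom n2$ edges. The face-to-face property is not required
  in~\cite{KLNNO}, where some edges of the complete graph join opposite
  corners of a square.
\end{remark}

\section{Non-3-colourability}
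\label{sec:3col}

Since $H_1(\RP d;\ZZ)\cong\ZZ_2$ for $d\geq 2$, Theorem~\ref{t:3col} is
a special case of the next statement, which also covers the
generalisations in~\cite[Theorem~4.1 and Corollary~4.3]{KLNNO}. The
statement is due to Enami and Matsushita~\cite[Section~3]{EM}. We
phrase their argument in terms of the classical winding number of a
$3$-colouring.

\begin{theorem}[Enami and Matsushita, 2025]
  Let $X$ be a closed manifold such that $H_1(X;\ZZ)$ is finite, or
  such that $\alpha\smile\alpha\neq 0$ for all non-zero
  $\alpha\in H^1(X;\ZZ_2)$. Then every $3$-colourable normal
  quadrangulation of $X$ is bipartite.
\end{theorem}

\begin{proof}
  Take a colouring $c$ with values in $\ZZ_3$. For an oriented edge
  $uv$, let $\delta(uv)\in\{1,-1\}$ be congruent to $c(v)-c(u)$ modulo
  $3$. The sum of $\delta$ around a square is even, divisible by $3$
  and at most $4$ in absolute value, so it is $0$. Hence $\delta$ is an
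  integral $1$-cocycle.

  Suppose there is an odd cycle. The value of $\delta$ on it is odd, so
  $\delta$ induces a non-zero homomorphism $H_1(X;\ZZ)\to\ZZ$, and
  $H_1(X;\ZZ)$ is infinite. Also, the reduction $\alpha$ of $[\delta]$
  modulo $2$ is non-zero. Every class in $H^1(X;\ZZ)$ is pulled back
  from the circle by some map $X\to S^1$ \cite[Theorem~4.57]{Hat}, so
  $\alpha\smile\alpha=0$. Thus neither hypothesis holds, a
  contradiction.
\end{proof}

\end{document}
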